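\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defnm}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Uniqueness and Minimality of Harmonic Maps\\ with Potential from $\R^2$ into $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider harmonic maps of degree $m\neq0$ from $\R^2$ into $S^2$ with a bistable, rotationally symmetric potential. We extend Jiang's existence criterion to all such potentials and show that, when it holds, the solutions of least energy are equivariant with increasing profile. The increasing profile is unique for every potential if and only if $|m|\ge3$. For the easy-axis Landau--Lifshitz equation we prove, in every nonzero degree and at every admissible frequency, that the soliton with increasing profile is unique and nondegenerate, minimizes the energy at fixed mass, and is orbitally stable under perturbations without symmetry for as long as the perturbed solution exists.
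\end{abstract}

\section{Introduction}

Given a function $H:S^2\to\R$, the critical points $u:\R^2\to S^2$ of
$$F(u)=E(u)+\int_{\R^2}H(u)\,dx,\qquad E(u)=\frac12\int_{\R^2}|\nabla u|^2dx,$$
are called \emph{harmonic maps with potential} $H$. We take $H(u)=G(d(u))$, where $d(u)\in[0,\pi]$ is the distance on $S^2$ from $u$ to $e_3=(0,0,1)$, and $G(s)=-\int_s^\pi g$. For an integer $m\ne0$, the equivariant map
$$u_h=\big(\sin h(r)\,e^{im\theta},\ \cos h(r)\big)\in\mathbb{C}\oplus\R$$
is such a critical point, of degree $m$, when
\begin{equation}\label{bvp}
h''+\frac1rh'-\frac{m^2\sin h\cos h}{r^2}=g(h),\qquad h(0)=0,\quad h(\infty)=\pi .
\end{equation}
We call a solution of (\ref{bvp}) \emph{admissible} if $0<h<\pi$ on $(0,\infty)$, and \emph{increasing} if $h'>0$ there.

For $g(s)=(\omega+\lambda\cos s)\sin s$, problem (\ref{bvp}) describes the precessing solitons of an easy-axis ferromagnet \cite{KIK}. Gustafson and Shatah \cite{GS} constructed them variationally and studied their stability in the equivariant class. Jiang \cite{J} treated the smooth functions $g$ with the following properties.

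\smallskip
$(i)$ $g(0)=g(\pi)=0$, and for some $\xi\in(0,\pi)$ we have $g>0$ on $(0,\xi)$ and $g<0$ on $(\xi,\pi)$;

$(ii)$ $\int_0^\pi g>0$;

$(iii)$ $g'(\pi)>0$.
\smallskip

\noindent The main theorem of \cite{J} is that, under $(i)$--$(iii)$, an admissible solution exists exactly when
$$I(g):=\int_0^\infty G\big(2\arctan r^{|m|}\big)\,r\,dr\in(0,\infty].$$
It does not count the solutions, nor compare them with maps that have no symmetry. For chiral skyrmions, whose energy contains an additional Dzyaloshinskii--Moriya term, uniqueness and symmetry were recently proved by Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} and by Duan \cite{Du}. Those results concern minimizers of unit degree. The solutions studied here are saddle points of $F$, and their degree is arbitrary.

We call $u_h$ \emph{nondegenerate} if the second variation of $F$ at $u_h$, on tangent vector fields of class $H^1$, has Morse index one and kernel spanned by $\partial_1u_h$, $\partial_2u_h$ and $e_3\times u_h$. Our main result is the following.

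\begin{thm}\label{thm:1}
Assume that $g\in C^1([0,\pi])$ satisfies $(i)$, and let $m\ne0$.

$(1)$ Problem (\ref{bvp}) has an admissible solution if and only if
\begin{equation}\label{cond}
\int_0^\pi g>0\qquad\text{and}\qquad 0<I(g)\le\infty .
\end{equation}
In that case it has an increasing solution.

$(2)$ If (\ref{cond}) holds and $|m|\ge3$, there is exactly one increasing solution $h$. If $(iii)$ also holds, $u_h$ is nondegenerate.
\end{thm}

Next we drop the symmetry. Let $\cX_m$ be the set of maps $u\in H^1_{loc}(\R^2,S^2)$ such that $E(u)<\infty$, the set $\{d(u)<s\}$ has finite measure for every $s<\pi$, and
$$\deg u:=\frac1{4\pi}\int_{\R^2}u\cdot(\partial_1u\times\partial_2u)\,dx=m.$$

\begin{thm}\label{thm:2}
Assume that $g\in C^1([0,\pi])$ satisfies $(i)$ and (\ref{cond}), and let $m\neq0$. Then
\begin{equation}\label{min}
\inf\Big\{E(u):\ u\in\cX_m,\ \int_{\R^2}H(u)\,dx\le0\Big\}
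\end{equation}
is attained. Up to a translation, a dilation and a rotation about $e_3$, every minimizer equals $u_h$ for an increasing solution $h$. The number (\ref{min}) is also the least value of $F$ among the $C^2$ harmonic maps with potential $H$ in $\cX_m$. Every such map of least $F$ is a translated and rotated $u_h$ with $h$ increasing; for $|m|\ge3$ it is therefore unique up to these symmetries.
\end{thm}

Neither the bound on $|m|$ nor the monotonicity can be removed from Theorem \ref{thm:1}(2).

\begin{thm}\label{thm:3}
$(1)$ For $|m|=1$ and for $|m|=2$ there is a smooth $g$ satisfying $(i)$--$(iii)$ for which (\ref{bvp}) has at least three increasing solutions.

$(2)$ For each $|m|\ge3$ there is a smooth $g$ satisfying $(i)$--$(iii)$ for which (\ref{bvp}) has, besides the increasing solution, an admissible solution that is not monotone.
\end{thm}

\begin{rem}
For the Landau--Lifshitz potential the conclusions of Theorem \ref{thm:1}(2) hold for all $m\ne0$. Moreover the mass is strictly decreasing in the frequency, which leads to stability on the whole existence range. See Theorem \ref{thm:LL}.
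\end{rem}

We work with $h$ as the independent variable. Uniqueness comes from matching an inner and an outer solution at the level $\xi$, and the threshold $|m|\ge3$ from an inequality between two elliptic integrals. Existence and symmetry come from combining Schwarz symmetrization with a weighted form of the Belavin--Polyakov bound \cite{BP}. Weighted Jacobians are also used in the calibration of \cite{DMSS}, and a related one-sided rearrangement estimate for the magnetic Laplacian appears in \cite{WZ}. The constraint in (\ref{min}) is modelled on the one used for planar scalar fields in \cite{BGK}.

Section 2 constructs the inner and outer solutions. Section 3 contains the qualitative lemmas behind nonexistence, uniqueness and nondegeneracy. In Section 4 we solve (\ref{bvp}) variationally and prove Theorem \ref{thm:2}. Theorems \ref{thm:1} and \ref{thm:3} are proved in Section 5, and Section 6 treats the Landau--Lifshitz equation.

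\medskip
\noindent\textbf{Convention:} After a reflection we may take $m>0$. Throughout, $g$ is $C^1$ and satisfies $(i)$. It is extended to $\R$ with bounded $C^1$ norm.

\section{The initial value problems}

Put $t=\log r$, denote $d/dt$ by a dot, and set
$$p=\dot h,\qquad P=p^2-m^2\sin^2h .$$
The equation and its Pohozaev identity read
\begin{equation}\label{ode}
\ddot h=m^2\sin h\cos h+e^{2t}g(h),\qquad \dot P=2e^{2t}g(h)\,p .
\end{equation}
Where $p>0$ we may regard $t$ and $P$ as functions of the level $s=h$. Then (\ref{ode}) is equivalent to
\begin{equation}\label{sys}
t'=(m^2\sin^2s+P)^{-1/2},\qquad P'=2g(s)e^{2t}.
\end{equation}
The harmonic map $2\arctan r^m$ corresponds to $t=T(s):=\frac1m\log\tan\frac s2$, and Fubini's theorem gives
\begin{equation}\label{Ig}
I(g)=-\frac12\int_0^\pi g\,e^{2T}ds .
\end{equation}

Suppose that a solution of (\ref{sys}) has $P>0$ and $P\to0$ at an endpoint of $(0,\pi)$. Then $|t|\to\infty$ at that endpoint. Indeed, if $t$ were bounded, we would have $P=O(\sin^2s)$ and hence $t'\ge c/\sin s$, which is not integrable. Conversely, an admissible solution is convex in $t$ near $-\infty$ and concave near $+\infty$, so at both ends $p>0$, $p\to0$ and $P\to0$. In view of $(i)$, it follows that
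\begin{equation}\label{corr}
\begin{gathered}
\text{increasing solutions of (\ref{bvp}) correspond exactly to the solutions}\\
\text{of (\ref{sys}) with $P>0$ on $(0,\pi)$ and $P(0)=P(\pi)=0$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:inner}
For each $\sigma\in\R$, system (\ref{sys}) has exactly one solution $(t_\sigma,P_\sigma)$ on $(0,\xi]$ with $t_\sigma-T\to\sigma$ and $P_\sigma\to0$ as $s\to0$. It is $C^1$ in $\sigma$, and $\delta=\partial_\sigma t_\sigma$, $Q=\partial_\sigma P_\sigma$ satisfy
\begin{equation}\label{lin}
\delta'=-\frac{Q}{2p^3},\qquad Q'=2P'\delta,\qquad \lim_{s\to0}\delta=\lim_{s\to0}\frac{Q}{2P}=1 .
\end{equation}
Let $h_\sigma$ be the corresponding global solution of (\ref{ode}). Every admissible solution equals $h_\sigma$ for exactly one $\sigma$.
\end{lem}

\begin{proof}
For $w=t-T$ the problem becomes
$$w(s)=\sigma+\int_0^s\Big[\big(m^2\sin^2z+P[w](z)\big)^{-1/2}-\frac1{m\sin z}\Big]dz,\qquad P[w](s)=2\int_0^sg\,e^{2T+2w}.$$
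On bounded subsets of $C[0,s_0]$, both $P[w]$ and its derivative in $w$ are $O(s^{2+2/m})$. So the bracket and its derivative in $w$ are $O(z^{2/m-1})$. For small $s_0$, locally uniformly in $\sigma$, the right side is thus a $C^1$ contraction of the unit ball centred at the constant $\sigma$. The solution continues up to $\xi$, because $P$ increases and $0<t'<T'$. Differentiation in $\sigma$ gives (\ref{lin}).

If $h$ is admissible, then near $t=-\infty$ we have $p>0$ and $0<P\le Ce^{2t}h^2$. Hence $\frac{d}{dt}(t-T(h))=1-p/(m\sin h)=O(e^{2t})$, and $t-T(h)$ has a finite limit $\sigma$.
\end{proof}

\begin{lem}\label{lem:outer}
For each $\tau\in\R$ there is a number $P_+(\tau)>0$ with the following property. For a solution of (\ref{sys}) with $t(\xi)=\tau$ and $P(\xi)>0$,

$(a)$ if $P(\xi)>P_+(\tau)$, then $P>0$ on $[\xi,\pi]$;

$(b)$ if $P(\xi)=P_+(\tau)$, then $P>0$ on $[\xi,\pi)$ and $P(\pi)=0$;

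$(c)$ if $P(\xi)<P_+(\tau)$, then $P$ has a zero in $(\xi,\pi)$.

\noindent Moreover $P_+$ is increasing and $e^{-2\tau}P_+$ is decreasing. In particular $P_+$ is continuous.
\end{lem}

\begin{proof}
Since $P'<0$ on $(\xi,\pi)$, each solution shows one of the three behaviours, and the first and third occur on open sets of values of $P(\xi)$. The first occurs for large $P(\xi)$, because $t\le\tau+\pi$ as long as $P\ge1$. The third occurs for $P(\xi)<2e^{2\tau}\int_\xi^\pi|g|$. So the second occurs for some value $P_+(\tau)$.

For two distinct solutions with $P_1,P_2>0$, the differences $D=t_2-t_1$ and $R=P_2-P_1$ satisfy $D'=-aR$ and $R'=-bD$, with $a,b>0$ on $(\xi,\pi)$. Thus $(DR)'<0$ and $(R^2)'=-2bDR$. If $DR\le0$ at one point, then $|R|$ is strictly increasing from there on. Applied with $D(\xi)=0$, this proves $(a)$ and $(c)$.

Now take the solutions of type $(b)$ for $\tau_1<\tau_2$. As $R(\pi)=0$, we must have $DR>0$ on $[\xi,\pi)$. So $D$ and $R$ are positive and $D$ decreases. Therefore
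$$P_+(\tau_1)<P_+(\tau_2)=2\int_\xi^\pi|g|e^{2t_1+2D}ds<e^{2(\tau_2-\tau_1)}P_+(\tau_1).$$
\end{proof}

Consequently $h_\sigma$ is an increasing solution of (\ref{bvp}) if and only if the continuous function
$$\mu(\sigma)=\frac{P_\sigma(\xi)}{P_+(t_\sigma(\xi))}$$
takes the value $1$ at $\sigma$.

\section{Qualitative analysis of the O.D.E.}

We begin with the necessity of (\ref{cond}). Under $(ii)$ and $(iii)$, the necessity of $I(g)>0$ is due to Jiang \cite{J}.

\begin{lem}\label{lem:nec}
If (\ref{bvp}) has an admissible solution, then (\ref{cond}) holds.
\end{lem}

\begin{proof}
Suppose that $\int_0^\pi g\le0$, so that $G>0$ on $(0,\pi)$. The function $P-2e^{2t}G(h)$ vanishes at $t=-\infty$ and has derivative $-4e^{2t}G(h)$, so it is negative. For large $t$, however,
$P=2\int_t^\infty e^{2z}|g(h)|\,p\,dz\ge2e^{2t}G(h)$, a contradiction.

Suppose next that $I(g)\le0$. By $(i)$ and (\ref{Ig}), $\int_0^sge^{2T}\ge0$ for all $s$. As long as $P>0$, the function $w=t-T$ is strictly decreasing in $s$, so $g\,(e^{2w}-e^{2w(\xi)})>0$ for $s\neq\xi$. Hence, for $s\ge\xi$,
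$$P(s)\ge2\int_0^\xi g\,e^{2T}\big(e^{2w}-e^{2w(\xi)}\big)=:c>0 .$$
So $P$ cannot vanish, $p\ge\sqrt c$, and $h$ reaches $\pi$ at a finite radius. This is again a contradiction.
\end{proof}

\begin{defnm}
An increasing solution $h_\sigma$ is called transversal if $Q>0$ on $(0,\xi]$.
\end{defnm}

By (\ref{lin}), the function $Y=Q-2P\delta$ satisfies
\begin{equation}\label{Y}
Y'=PQ/p^3,\qquad Y(0)=0 .
\end{equation}

\begin{lem}\label{lem:uniq}
If every increasing solution is transversal, then there is at most one.
\end{lem}

\begin{proof}
Let $\mu(\sigma_0)=1$ and write $\tau_\sigma=t_\sigma(\xi)$. At $\sigma_0$ we have
$$\partial_\sigma P_\sigma(\xi)=Q(\xi)>0,\qquad \partial_\sigma\big(e^{-2\tau_\sigma}P_\sigma(\xi)\big)=e^{-2\tau_\sigma}Y(\xi)>0 .$$
So both functions increase strictly near $\sigma_0$. Take $\sigma_1<\sigma_2$ in that neighbourhood. If $\tau_{\sigma_2}\le\tau_{\sigma_1}$, the first function and the monotonicity of $P_+$ give $\mu(\sigma_1)<\mu(\sigma_2)$. Otherwise the second function and the monotonicity of $e^{-2\tau}P_+$ give the same inequality. Thus the continuous function $\mu-1$ is strictly increasing near each of its zeros, and it has at most one.
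\end{proof}

The substitution $s\mapsto\frac\pi2-s$ and the classical identity
$(1-k^2)\int_0^{\pi/2}(1-k^2\sin^2s)^{-3/2}ds=\mathsf E(k)$, where $\mathsf E(k)=\int_0^{\pi/2}(1-k^2\sin^2s)^{1/2}ds$, give for $b>0$
\begin{equation}\label{ell}
b\int_0^\pi(m^2\sin^2s+b)^{-3/2}ds=\frac2m\,k\,\mathsf E(k),\qquad k^2=\frac{m^2}{m^2+b}.
\end{equation}

\begin{lem}\label{lem:K}
For $P>0$ and $0\le s<\pi$ let $K_j(s,P)=\int_s^\pi(m^2\sin^2z+P)^{-j/2}dz$, and let $C_m=\pi/(\sqrt2\,m)$. Then
$$PK_3\le C_m,\qquad K_3^2\le2C_mK_5 .$$
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $k\mathsf E(k)\le\frac\pi2k\sqrt{1-k^2/2}\le\pi/(2\sqrt2)$. So (\ref{ell}) is at most $C_m$, which proves the first inequality.

Write $\Phi(z)=m^2\sin^2z+P$. We claim that
\begin{equation}\label{tail}
\int_{(0,\pi)\cap\{\Phi>b\}}\Phi^{-3/2}dz\le\frac{C_m}{b}\qquad\text{for all }b>0 .
\end{equation}
For $b\le P$ this follows from the first inequality, and for $b\ge P+m^2$ the set is empty. Otherwise $b=\Phi(z_0)$ with $0<z_0<\pi/2$, and for $z_0\le z\le\pi/2$,
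$$\Phi(z)-b=m^2\sin(z-z_0)\sin(z+z_0)\ge m^2\sin^2(z-z_0).$$
Now (\ref{tail}) follows from the bound on (\ref{ell}) and the symmetry about $\pi/2$. Finally,
$$K_5=\int_0^\infty\Big(\int_{(s,\pi)\cap\{\Phi\le1/a\}}\Phi^{-3/2}dz\Big)da\ge\int_0^\infty(K_3-C_ma)_+\,da=\frac{K_3^2}{2C_m}.$$
\end{proof}

\begin{lem}\label{lem:m3}
If $m\ge3$, then $Q>0$ on $(0,\xi]$ for every $\sigma$.
\end{lem}

\begin{proof}
For $m\ge3$ we have $C_m\le\pi/(3\sqrt2)<3/4$. Put $Z=\delta-\frac12QK_3(s,P(s))$. By (\ref{lin}) and $PK_3\le C_m$, both $Z$ and $Q$ are positive near $s=0$. Since $\partial_sK_3=-p^{-3}$ and $\partial_PK_3=-\frac32K_5$,
$$Z'=P'\Big(\frac34QK_5-\delta K_3\Big)=-P'K_3Z+\frac12P'Q\Big(\frac32K_5-K_3^2\Big).$$
The last bracket is nonnegative by Lemma \ref{lem:K}, and $P'\ge0$ on $(0,\xi]$. So, as long as $Z$ and $Q$ are positive, we have $Z'\ge-P'K_3Z$, $\delta>0$ and $Q'\ge0$. Hence neither $Z$ nor $Q$ can vanish on $(0,\xi]$.
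\end{proof}

We turn to nondegeneracy. For the rest of this section assume $(iii)$, and let $h$ be an increasing solution. The function $f=\pi-h$ is positive, tends to $0$, and solves $f''+f'/r=c(r)f$ with $c(\infty)=g'(\pi)$. Hence
\begin{equation}\label{decay}
-f'(r)/f(r)\to\sqrt{g'(\pi)}\qquad(r\to\infty).
\end{equation}
Let $\ip ab=\int_0^\infty ab\,r\,dr$, and put
$$L=-\partial_r^2-\frac1r\partial_r+\frac{m^2\cos2h}{r^2}+g'(h),\qquad \cW=\big\{v:\ v,\ v',\ v/r\in L^2(r\,dr)\big\}.$$
The space $C_c^\infty(0,\infty)$ is dense in $\cW$, and $\cW$ embeds in the continuous functions that vanish at $0$ and $\infty$. Both $p$ and $\sin h$ belong to $\cW$. We shall use
\begin{equation}\label{wr}
Lp=-2g(h),\qquad \frac d{dt}(\dot ab-a\dot b)=r^2(aLb-bLa).
\end{equation}
By (\ref{lin}) and (\ref{wr}), the function $v_0=p\delta$ satisfies
\begin{equation}\label{v0}
Lv_0=0,\qquad Q=-2p^2\dot\delta=2(\dot pv_0-p\dot v_0),\qquad \dot Q=4r^2g(h)v_0 .
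\end{equation}
Near $r=0$ the equation $Lv=0$ reads $\ddot v=(m^2+O(e^{2t}))v$. So $v_0$ is of order $r^m$ there, and every solution independent of $v_0$ is of order $r^{-m}$.

\begin{lem}\label{lem:nondeg}
Assume $(iii)$ and let $h$ be transversal. Then $L:\cW\to\cW^*$ is invertible and has Morse index one, and $u_h$ is nondegenerate.
\end{lem}

\begin{proof}
\emph{Step 1.} As long as $Q>0$, the function $\delta$ decreases and $Y$ increases. For $s\ge\xi$ we then have $Q\ge Y\ge Y(\xi)$ where $\delta\ge0$, and $Q'=2P'\delta\ge0$ where $\delta<0$. Hence $Q\ge\min\{Q(\xi),Y(\xi)\}>0$ on $[\xi,\pi)$. If $v_0$ were in $\cW$, then (\ref{v0}) would give $Q\in L^1(dr)$. So $\ker L=0$. As $L$ is a compact perturbation of the coercive operator $-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}+g'(\pi)$, it is invertible.

Since $\delta$ is strictly decreasing, $v_0$ has at most one zero. For test functions supported away from that zero, $\ip{Lv}v=\int v_0^2\,((v/v_0)')^2\,r\,dr\ge0$. By density the form is nonnegative on a subspace of codimension at most one. It is not nonnegative on all of $\cW$, because $\ip{Lp}p=-\int\dot P\,dt=0$ while $Lp\ne0$. So the index is one.

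\emph{Step 2.} We use a ground state substitution, as is customary for equivariant solitons (compare \cite{LM}). Write a tangent field as $p\alpha\,e_h+\beta\sin h\,e_\phi$, where $e_h,e_\phi$ are the polar and azimuthal unit vectors at $u_h$. If it has compact support in $\R^2\setminus\{0\}$, the second variation of $F$ is
$$\iint\Big[p\alpha\,r^2L(p\alpha)+p^2\alpha_\theta^2+\sin^2h\,(\dot\beta^2+\beta_\theta^2)+2m\,p\sin2h\;\alpha\beta_\theta\Big]dt\,d\theta .$$
By (\ref{ode}) and (\ref{wr}), the first term integrates to $\iint(p^2\dot\alpha^2+2P\alpha\dot\alpha)$. The last integrates to $\iint2m\sin^2h\,(\alpha_\theta\dot\beta-\dot\alpha\beta_\theta)$. So the second variation equals
\begin{equation}\label{sos}
\iint\Big\{\sin^2h\big[(m\dot\alpha-\beta_\theta)^2+(\dot\beta+m\alpha_\theta)^2\big]+P\big[(\dot\alpha+\alpha)^2+\alpha_\theta^2-\alpha^2\big]\Big\}dt\,d\theta .
\end{equation}
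The form splits into three uncoupled parts: the angular mean of $\alpha$, the angular mean of $\beta$, and the pairs $(\alpha,\beta)$ of mean zero. The first part is governed by $L$. On the other two, the $\theta$-integral of the integrand in (\ref{sos}) is nonnegative, by $P>0$ and Wirtinger's inequality. By density and Fatou's lemma, (\ref{sos}) is there a lower bound for the second variation on all $H^1$ fields.

On the second part (\ref{sos}) vanishes only for constant $\beta$. On the third it vanishes only if $\alpha=e^{-t}(c_1\cos\theta+c_2\sin\theta)$ and $\beta_\theta=m\dot\alpha$. So the index is one and the kernel has dimension at most three. It contains the three independent fields generated by the symmetries.
\end{proof}

\section{The solvability of the boundary value problem}

In this section we assume (\ref{cond}). For a Borel function $\kappa:(0,\pi)\to(0,1]$ define
$$t_\kappa(s)=\int_\xi^s\frac{\kappa(z)}{m\sin z}\,dz,\qquad \cE(\kappa)=\pi m\int_0^\pi\Big(\kappa+\frac1\kappa\Big)\sin s\,ds,\qquad \cV(\kappa)=\int_0^\pi g\,e^{2t_\kappa}ds .$$
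An increasing solution $h$ defines $\kappa_h=m\sin s/p<1$. By (\ref{corr}),
\begin{equation}\label{Eh}
u_h\in\cX_m,\qquad E(u_h)=\cE(\kappa_h),\qquad \int_{\R^2}H(u_h)\,dx=-\pi\int_0^\pi g\,e^{2t}ds=0 .
\end{equation}

\begin{thm}\label{thm:1d}
The functional $\cE$ attains its minimum on $\{\cV\ge0\}$. Every minimizer equals $\kappa_h$ a.e.\ for an increasing solution $h$.
\end{thm}

\begin{proof}
\emph{Step 1.} Small constants $\kappa$ have $\cV(\kappa)>0$, because $\int g>0$. A minimizing sequence has a subsequence converging weakly in $L^2$ to some $\kappa$ with $0\le\kappa\le1$. The convex functional $\cE$ is weakly lower semicontinuous, so $\kappa>0$ a.e. The functions $t_{\kappa_n}$ converge pointwise. Dominated convergence on $(0,\xi)$ and Fatou's lemma on $(\xi,\pi)$ give $\cV(\kappa)\ge0$. So a minimizer exists.

Let $\kappa$ be any minimizer. By (\ref{Ig}) we have $\cV(1)<0$, so $\kappa<1$ on a set of positive measure. If $\cV(\kappa)>0$, we could raise $\kappa$ slightly on a compact part of this set and lower $\cE$. Hence $\cV(\kappa)=0$. Thus $R(s)=2\int_0^sge^{2t_\kappa}$ is positive on $(0,\pi)$ and vanishes at both ends.

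\emph{Step 2.} Put $\Lambda=m^2\sin^2s\,(\kappa^{-2}-1)/R$. Let $\chi$ be bounded and vanish outside a compact subset of $(0,\pi)$ on which $\kappa$ is bounded away from $0$. The derivatives in the direction $\chi$ are
$$\cV'(\kappa)\chi=-\int\frac{R\chi}{m\sin s}\,ds,\qquad \cE'(\kappa)\chi=-\pi\int\Lambda\frac{R\chi}{m\sin s}\,ds .$$
Suppose that $\Lambda$ is not a.e.\ constant. Then there are $0<a<b$ and compact sets $S_1\subset\{\Lambda<a\}$, $S_2\subset\{\Lambda>b\}$ of positive measure, such that $\kappa$ is bounded away from $0$ on both and from $1$ on $S_2$. Let $\chi$ be constant on each $S_j$ and zero elsewhere, so that $R\chi/(m\sin s)$ has integral $-\sqrt{b/a}$ over $S_1$ and $1$ over $S_2$. For small $\varepsilon>0$ we have $0<\kappa+\varepsilon\chi\le1$, while
$$\cV'(\kappa)\chi=\sqrt{b/a}-1>0,\qquad \cE'(\kappa)\chi\le-\pi\big(b-\sqrt{ab}\big)<0 .$$
This contradicts minimality. So $\Lambda$ is a constant, which is positive because $\kappa\not\equiv1$. Write $\Lambda=e^{2\tau}$. Then $t=\tau+t_\kappa$ and $P=e^{2\tau}R$ solve (\ref{sys}), and (\ref{corr}) completes the proof.
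\end{proof}

To pass to arbitrary maps we need two known facts.

(A) If $u\in\cX_m$ and $f$ is a bounded Borel function on $S^2$, then
$\int f(u)\,u\cdot(\partial_1u\times\partial_2u)\,dx=m\int_{S^2}f$. For smooth maps of $S^2$ this is the degree formula. It extends to continuous $f$ and maps of finite energy by conformal invariance and the density of smooth maps in $H^1(S^2,S^2)$ \cite{SU}. Being an equality of measures, it then holds for Borel $f$. See also \cite[Section 2.1]{DMSS}.

(B) Let $f\ge0$, $\nabla f\in L^2(\R^2)$ and $|\{f>c\}|<\infty$ for all $c>0$. Its symmetric decreasing rearrangement satisfies the P\'olya--Szeg\H{o} inequality $\|\nabla f^*\|_2\le\|\nabla f\|_2$. If equality holds and $\nabla f^*\ne0$ a.e., then $f$ is a translate of $f^*$ \cite{BZ,BF}.

\medskip
\noindent{\bf\textit{Proof of Theorem \ref{thm:2}}}.
\emph{Step 1: the lower bound.} Let $u\in\cX_m$ with $\int H(u)\le0$, and write $d=d(u)$. Define the nondecreasing function $t$ on $(0,\pi)$ by
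$$\pi e^{2t(s)}=|\{d<s\}| .$$
These sets have positive measure by (A). Let $d^*=\pi-(\pi-d)^*$. Let $\nu$ and $\nu^*$ be the images on $(0,\pi)$ of $|\nabla d|^2dx$ under $d$ and of $|\nabla d^*|^2dx$ under $d^*$. Both are absolutely continuous, since the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set. Applying (B) to $\min\{(b-d)_+,b-a\}$ for $0<a<b<\pi$ gives $\nu\ge\nu^*$. As a function of $\log r$, $d^*$ is monotone and locally absolutely continuous, and it takes the value $s$ at $t(s)$. So $t'>0$ a.e., and a change of variables gives
\begin{equation}\label{nu}
\nu\ge\nu^*=\frac{2\pi}{t'(s)}\,ds .
\end{equation}

Set $\kappa=\min\{1,\,m\,t'\sin s\}$. Then $t_\kappa\ge t-t(\xi)$ on $(0,\xi)$, and the reverse inequality holds on $(\xi,\pi)$. By $(i)$ and Fubini's theorem,
\begin{equation}\label{Vineq}
\cV(\kappa)\ge e^{-2t(\xi)}\int_0^\pi g\,e^{2t}ds=-\frac{e^{-2t(\xi)}}\pi\int_{\R^2}H(u)\,dx\ge0 .
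\end{equation}
On $\{0<d<\pi\}$ write $\nabla u=e_h\otimes\nabla d+e_\phi\otimes\zeta$; elsewhere $\nabla u=0$ a.e. With $\nabla^\perp=(-\partial_2,\partial_1)$ we have $u\cdot(\partial_1u\times\partial_2u)=\nabla^\perp d\cdot\zeta$, and
\begin{equation}\label{bog}
|\nabla u|^2=2\kappa(d)\,\nabla^\perp d\cdot\zeta+\big(1-\kappa(d)^2\big)|\nabla d|^2+\big|\zeta-\kappa(d)\nabla^\perp d\big|^2 .
\end{equation}
Note that $(1-\kappa^2)/t'=m\sin s\,(1-\kappa^2)/\kappa$ a.e. Hence (A) and (\ref{nu}) yield
$$E(u)\ge2\pi m\int_0^\pi\kappa\sin s\,ds+\pi m\int_0^\pi\frac{1-\kappa^2}{\kappa}\sin s\,ds=\cE(\kappa).$$
By Theorem \ref{thm:1d} and (\ref{Eh}), the infimum (\ref{min}) equals $\min_{\cV\ge0}\cE$ and is attained by some $u_h$.

\emph{Step 2: equality.} If $u$ is a minimizer, then so is $\kappa$. Thus $\kappa=\kappa_h<1$ a.e.\ for an increasing solution $h$, and $\cV(\kappa)=0$. Equality in (\ref{Vineq}) forces $t-t(\xi)=t_\kappa$, so after a dilation $d^*=h(r)$. Since $1-\kappa^2>0$, equality in Step 1 also forces $\nu=\nu^*$. By (B), after a translation $d=h(r)$. Finally, the last term of (\ref{bog}) vanishes, which means $\zeta=m\sin h\,\nabla\theta$. So $e^{-im\theta}(u_1+iu_2)/\sin h$ is constant on $\R^2\setminus\{0\}$, and $u$ is a rotation of $u_h$.

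\emph{Step 3: solutions of least energy.} Each $u_h$ is Lipschitz, hence a weak solution on all of $\R^2$, and it is $C^2$ by elliptic regularity. Let $u\in\cX_m$ be any $C^2$ solution with $F(u)<\infty$. Multiplying the equation by $x\cdot\nabla u$ gives
$$2\int_{B_\rho}H(u)\,dx=\rho\int_{\partial B_\rho}\Big(\frac12|\nabla u|^2-|\partial_ru|^2+H(u)\Big).$$
The right side tends to $0$ along a sequence $\rho\to\infty$. So $\int H(u)=0$, and $F(u)=E(u)$ is at least (\ref{min}). In case of equality Step 2 applies, and the equation forces the dilation factor to be $1$. Uniqueness for $m\ge3$ follows from Lemmas \ref{lem:uniq} and \ref{lem:m3}. \qed

\section{The proofs of Theorems \ref{thm:1} and \ref{thm:3}}

\noindent{\bf\textit{Proof of Theorem \ref{thm:1}}}.
Part (1) follows from Lemma \ref{lem:nec} and Theorem \ref{thm:1d}. For $m\ge3$ every increasing solution is transversal by Lemma \ref{lem:m3}, so Lemmas \ref{lem:uniq} and \ref{lem:nondeg} give part (2). \qed

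\medskip
The counterexamples are obtained by smoothing sums of Dirac masses. Fix levels $0<s_1<\dots<s_k<\pi$, a point $\xi\in(s_{k-1},s_k)$, and weights $c_1,\dots,c_{k-1}>0>c_k$ with $\sum c_j>0$. Let $\varrho_\varepsilon\ge0$ be a mollifier supported in $(-\varepsilon,\varepsilon)$. For small $\varepsilon$ the smooth function
$$g_\varepsilon(s)=\sum_jc_j\varrho_\varepsilon(s-s_j)+\varepsilon\sin s\,(\cos s-\cos\xi)$$
satisfies $(i)$--$(iii)$.

The \emph{broken orbit} with parameter $\sigma$ is defined as follows. It starts as $t=\sigma+T(h)$. Away from the levels $s_j$ it solves (\ref{ode}) with $g=0$, so $P$ is constant there. When it crosses $s_j$, the quantity $P$ jumps by $2c_je^{2t}$ if the crossing is upward, and by $-2c_je^{2t}$ if it is downward.

\begin{lem}\label{lem:smooth}
Let $J$ be a compact interval and $\ell\ge1$. Suppose that for every $\sigma\in J$ the broken orbit reaches $s_k$ from below an $\ell$-th time, without having left $(0,\pi)$. Suppose that $p\ne0$ on both sides of each earlier crossing, and that $P>0$ on the last leg from $s_{k-1}$ to $s_k$. Let $P^\sharp(\sigma)$ be the value of $P+2c_ke^{2t}$ at the end of this leg.

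If $P^\sharp$ has opposite signs at the endpoints of $J$, then for all small $\varepsilon$ problem (\ref{bvp}) with $g=g_\varepsilon$ has an admissible solution $h_\sigma$ with $\sigma$ interior to $J$. It crosses $\xi$ exactly $2\ell-1$ times, and it is increasing if $\ell=1$.
\end{lem}

\begin{proof}
Outside the layers $|s-s_j|<\varepsilon$ we have $|g_\varepsilon|\le2\varepsilon\sin s$. So $t_\sigma-T\to\sigma$ and $P_\sigma\to0$ below the first layer, by the integral equation in Lemma \ref{lem:inner}, and between layers the equation is a regular perturbation of the one with $g=0$. Inside a layer, $dP/dh=2g_\varepsilon e^{2t}$ and $|dt/dh|=1/|p|$. Up to $o(1)$, $p^2$ stays between its two positive one-sided values for the broken orbit. Hence the layer is crossed in time $O(\varepsilon)$, and the change of $P$ tends to the prescribed jump. By induction on the crossings, $h_\sigma$ follows the broken orbit as $\varepsilon\to0$, uniformly for $\sigma\in J$.

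At the $\ell$-th upward crossing of $\xi$ we thus have $P>0$, and the value of $P-P_+(t)$ there is continuous on $J$. At the endpoint of $J$ where $P^\sharp>0$, the function $P$ stays bounded away from $0$ until $h=\pi$. At the other endpoint it vanishes in the last layer. By Lemma \ref{lem:outer}, $P-P_+(t)$ changes sign on $J$. At a zero, $h_\sigma$ increases to $\pi$ from this crossing on.
\end{proof}

\noindent{\bf\textit{Proof of Theorem \ref{thm:3}}}.
(1) Let $m\le2$. As $k\to1$ we have $\mathsf E(k)-1\sim\frac14(1-k^2)\log\frac1{1-k^2}$, so $k\mathsf E(k)>1$ for $k<1$ close to $1$. By (\ref{ell}) we can choose $b>0$ and $0<s_1<s_2<s_3<\pi$ with
$$b\int_{s_1}^{s_2}(m^2\sin^2s+b)^{-3/2}ds>1 .$$
We use these three levels, with $c_1=1$ and $c_2$ large. Let $t_j$ be the time at which the broken orbit reaches $s_j$. After the first and second crossing, $P$ equals $P_1=2e^{2t_1}$ and $P_2=P_1+2c_2e^{2t_2}$. For $j=1,2$,
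$$t_{j+1}-t_j=\int_{s_j}^{s_{j+1}}(m^2\sin^2s+P_j)^{-1/2}ds;\quad\text{put}\quad a_j=P_j\int_{s_j}^{s_{j+1}}(m^2\sin^2s+P_j)^{-3/2}ds .$$
For $\ell=1$ the sign of $P^\sharp$ is that of $\Gamma+c_3$, where
$$\Gamma(\sigma)=\tfrac12P_2e^{-2t_3}=e^{-2(t_3-t_1)}+c_2e^{-2(t_3-t_2)} .$$
Differentiating in $\sigma$, and writing $q=1-a_1+a_1P_1/P_2$, we find
$$\partial_\sigma t_1=1,\qquad\partial_\sigma t_2=1-a_1,\qquad\partial_\sigma\log P_2=2q,\qquad\partial_\sigma t_3=1-a_1-a_2q .$$
Therefore $\frac12\partial_\sigma\log\Gamma=a_1P_1/P_2+a_2q$. Fix $\sigma_0$ such that $P_1=b$, so that $a_1>1$. As $c_2\to\infty$ we have $P_2\to\infty$, $q\to1-a_1<0$ and $a_2\sim(s_3-s_2)P_2^{-1/2}$. Hence $\Gamma'(\sigma_0)<0$ for large $c_2$. Fix such a $c_2$ and let $c_3=-\Gamma(\sigma_0)$.

The differences $t_{j+1}-t_j$ tend to their strict suprema as $\sigma\to-\infty$, and to $0$ as $\sigma\to\infty$. So $\Gamma(-\infty)<\Gamma(\sigma_0)<\Gamma(\infty)=c_1+c_2$. It follows that $\sum c_j>0$, and that $P^\sharp$ takes the signs $-,+,-,+$ at four successive points. Lemma \ref{lem:smooth} gives three increasing solutions.

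\smallskip
(2) Let $m\ge3$ and $c=(m^2+2)^{-1/2}$. For small $w>0$ take
$$s_1=\frac\pi2-w,\qquad s_2=\frac\pi2,\qquad c_1=\frac12+cw,\qquad c_2=-\frac12 .$$
We follow the broken orbit through the strip $[s_1,s_2]$ three times: up, down, and up. Let $A_j$ be the value of $e^{2t}$ at the start of the $j$-th passage, and $P_j$ the value of $P$ after it, with $P_0=0$. We use $A_1$ as the parameter in place of $\sigma$.

Suppose that $A_j\le3$ and $P_{j-1}=O(w)$. Inside the strip $p^2=m^2+A_j+O(w)$, so the passage takes time $w(m^2+A_j)^{-1/2}+O(w^2)$. Adding the two jumps gives
\begin{equation}\label{pass}
P_j=P_{j-1}+2wA_j\Big((-1)^{j+1}c-(m^2+A_j)^{-1/2}+O(w)\Big).
\end{equation}
If $P_j<0$, the orbit turns where $m^2\sin^2h=|P_j|$. It returns to the strip after time $\frac1m\log(1/|P_j|)+O(1)$, so that $A_{j+1}\asymp A_j|P_j|^{-2/m}$. Here $\asymp$ denotes comparability with constants depending only on $m$. For $j=1,2$ and $A_j\le1$, formula (\ref{pass}) gives $-P_j\asymp wA_j$, and hence
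$$A_{j+1}\asymp w^{-2/m}A_j^{1-2/m}.$$

Since $m\ge3$, both $A_2$ and $A_3$ tend to $0$ with $A_1$. They depend continuously on $A_1$, and $A_2=O(w^{2/m}A_3)$, as long as $A_2\le1$. For small $w$, as $A_1$ increases, $A_3$ therefore reaches $3$ before $A_2$ reaches $1$. We obtain a compact parameter interval on which $1\le A_3\le3$, with the values $1$ and $3$ at its endpoints. On this interval $P_2=O(w^{1+2/m})$. By (\ref{pass}) and the choice of $c$, the number $P^\sharp=P_3$ is negative when $A_3=1$ and positive when $A_3=3$. On the last leg $P=A_3+O(w)>0$. Lemma \ref{lem:smooth} with $\ell=2$ gives an admissible solution that crosses $\xi$ three times. By Theorem \ref{thm:1} an increasing solution exists as well. \qed

\section{Applications to the Landau--Lifshitz equation}

The easy-axis Landau--Lifshitz equation, with time variable $\mathsf t$, is
\begin{equation}\label{LL}
\partial_{\mathsf t}u=u\times(\Delta u+\lambda u_3e_3),\qquad\lambda>0 .
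\end{equation}
By scaling we take $\lambda=1$. On maps into $S^2$ with $u+e_3\in H^1(\R^2)$, its energy and mass are
$$\cH(u)=E(u)+\frac12\int_{\R^2}(1-u_3^2)\,dx,\qquad N(u)=\int_{\R^2}(1+u_3)\,dx .$$
Rotating $u_h$ about $e_3$ with frequency $\omega$ gives a solution of (\ref{LL}) when $h$ solves (\ref{bvp}) with
\begin{equation}\label{gLL}
g(s)=(\omega+\cos s)\sin s .
\end{equation}
In this case $F=\cH-\omega N$. Gustafson and Shatah \cite{GS} obtained such solutions for $0<\omega<\omega_0$, with some $\omega_0\le1/|m|$. The exact range was found by Jiang.

\begin{prop}[\cite{J}, Theorem 6.3]
Problem (\ref{bvp}), (\ref{gLL}) has an admissible solution if and only if $0<\omega<1/|m|$.
\end{prop}

Stability proofs for such solitons usually rest on spectral information. In the recent work \cite{JSY} on a gauged version of (\ref{LL}), for instance, nondegeneracy is a hypothesis, verified near a self-dual limit. For (\ref{LL}) we obtain this information on the entire range.

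\begin{thm}\label{thm:LL}
Let $m\neq0$ and $0<\omega<1/|m|$.

$(1)$ Problem (\ref{bvp}), (\ref{gLL}) has exactly one increasing solution $h_\omega$, and $u_\omega:=u_{h_\omega}$ is nondegenerate.

$(2)$ The function $n(\omega)=N(u_\omega)$ is smooth, satisfies $n'<0$, and maps $(0,1/|m|)$ onto $(0,\infty)$.

$(3)$ Let $\mathcal O_\omega$ be the orbit of $u_\omega$ under translations and rotations about $e_3$. Then $\mathcal O_\omega$ is exactly the set of minimizers of $\cH$ among all maps with $u+e_3\in H^1$, $\deg u=m$ and $N(u)=n(\omega)$.

$(4)$ For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Let $u$ be a solution of (\ref{LL}) with $u+e_3\in C([0,\mathsf T),H^1)$, $\mathsf T\le\infty$, which conserves $\cH$ and $N$. If $\operatorname{dist}_{H^1}(u(0),\mathcal O_\omega)<\varepsilon'$, then $\operatorname{dist}_{H^1}(u(\mathsf t),\mathcal O_\omega)<\varepsilon$ for all $\mathsf t<\mathsf T$.
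\end{thm}

\begin{rem}
No symmetry is assumed in (3) and (4). Part (4) holds on the interval of existence; we make no claim of global existence for non-equivariant data.
\end{rem}

Let $h$ be any increasing solution of (\ref{bvp}), (\ref{gLL}), with $0<\omega<1/m$. We introduce
$$y=-\cos h,\qquad \eta=\frac p{\sin h}>m,\qquad \kappa=\frac m\eta,\qquad V=\frac{\eta^2-m^2}{r^2},$$
$$X=\frac V\eta,\qquad B=\omega-y(1-V),\qquad U=(V-1)(1-y^2).$$
Thus $g(h)=(\omega-y)\sin h$, and $h=\xi$ means $y=\omega$. From (\ref{ode}) we compute
\begin{equation}\label{aux}
\dot y=\eta(1-y^2),\qquad\dot\eta=r^2B,\qquad\dot V=2\eta B-2V,\qquad\dot X=(1+\kappa^2)B-2X,
\end{equation}
\begin{equation}\label{aux2}
\dot B=-\eta(1-y^2)(1-V)+y\dot V,\qquad \frac{dU}{dy}=2\omega-2X,\qquad L\sin h=U\sin h .
\end{equation}
We have $\eta\to m$ as $t\to-\infty$, and $\eta\to\infty$ as $t\to\infty$ by (\ref{decay}). In $V=P/(r^2\sin^2h)$, numerator and denominator vanish at both ends, and the quotient of their derivatives is $\eta(\omega-y)/(1-\eta y)$. By l'H\^opital's rule,
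\begin{equation}\label{lims}
V(-\infty)=\frac{m(1+\omega)}{m+1}<1,\qquad V(+\infty)=1-\omega,\qquad X(+\infty)=0 .
\end{equation}

\begin{lem}\label{lem:convex}
We have $\dot\eta>0$, and $U$ is a negative convex function of $y\in(-1,1)$.
\end{lem}

\begin{proof}
\emph{Step 1: $B>0$.} This holds near $t=-\infty$ by (\ref{lims}). At a zero of $B$ we have $y\ne0$, and $\dot B=-\eta\omega(1-y^2)/y-2yV$ has the sign of $-y$. So a first zero would have $y>0$, and $B$ would stay negative afterwards. This contradicts $\eta\to\infty$.

\emph{Step 2: $V<1$.} By (\ref{aux}),
$$\frac d{dt}(V-1)=2(\eta y-1)(V-1)+2(\omega\eta-1).$$
At a first point where $V=1$ we would have $\omega\eta\ge1$. By Step 1, $\omega\eta>1$ afterwards, so $V>1$ afterwards. This contradicts (\ref{lims}). Hence $U<0$.

\emph{Step 3: $\dot X\le0$.} Suppose that $(t_1,t_2)$ is a component of $\{\dot X>0\}$. Then $t_2<\infty$, since $X>0$ and $X(+\infty)=0$. On this interval $y$, $\eta$, $X$ and $V=\eta X$ increase, while $\kappa\in(0,1)$ decreases. We have
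\begin{equation}\label{Xdd}
\ddot X=(1+\kappa^2)\dot B+2\kappa\dot\kappa B-2\dot X .
\end{equation}
By (\ref{aux2}), the right side is negative at the points of $(t_1,t_2)$ with $y<0$. If $t_1=-\infty$, then $X$ would be positive, strictly increasing and concave near $-\infty$, which is impossible. So $t_1$ is finite too.

At a zero of $\dot X$ we have $B=2X/(1+\kappa^2)$. Using $r^2=\eta(1-\kappa^2)/X$, we get there
$$\dot V=\frac{2V(1-\kappa^2)}{1+\kappa^2},\qquad \dot\kappa=-\frac{2\kappa(1-\kappa^2)}{1+\kappa^2}.$$
So (\ref{Xdd}) becomes $\ddot X=V(1-\kappa^2)S$, where
$$S=2y-\frac{(1+\kappa^2)(1-y^2)(1-V)}{(1-\kappa^2)X}-\frac{8\kappa^2}{(1+\kappa^2)^2\,\eta}.$$
Hence $S(t_1)\ge0\ge S(t_2)$. The first inequality gives $y(t_1)>0$. But then both subtracted terms decrease on $[t_1,t_2]$, so $S$ is strictly increasing there, a contradiction. Convexity of $U$ now follows from (\ref{aux2}).
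\end{proof}

The next proof compares a solution of the linearized equation with two explicit test functions, an idea familiar from Kwong's uniqueness theorem \cite{K}.

\begin{lem}\label{lem:LLtrans}
Every increasing solution of (\ref{bvp}), (\ref{gLL}) is transversal.
\end{lem}

\begin{proof}
For $y<\omega$ put $\rho=-U/(\omega-y)$. By convexity,
$$(\omega-y)^2\frac{d\rho}{dy}=-U(y)-(\omega-y)\frac{dU}{dy}\ge-U(\omega)>0 .$$
Let $W=\sin^2h\,\frac d{dt}(v_0/\sin h)=\sin^2h\,\frac d{dt}(\eta\delta)$. Then $W(-\infty)=0$, and (\ref{wr}), (\ref{v0}), (\ref{aux2}) give
$$\dot W=r^2v_0U\sin h=-\tfrac14\rho\,\dot Q .$$
Suppose that $Q$ has a first zero $t_1$, with $y(t_1)\le\omega$. Then $\rho Q\to0$ at $-\infty$ and at $t_1$; if $y(t_1)=\omega$, this is because $\dot Q(t_1)=0$ as well. Integration by parts gives
$$W(t_1)=\frac14\int_{-\infty}^{t_1}Q\dot\rho\,dt>0 .$$
On the other hand, $\delta$ is strictly decreasing before $t_1$, and $\int_{-\infty}^{t_1}\dot P\delta\,dt=0$ with $\dot P>0$. So $\delta(t_1)<0$. Since $\dot\delta(t_1)=0$, we get $W(t_1)=\sin^2h\,\dot\eta\,\delta<0$, a contradiction.
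\end{proof}

Together with Theorem \ref{thm:1}(1) and Lemmas \ref{lem:uniq} and \ref{lem:nondeg}, this proves Theorem \ref{thm:LL}(1).

\begin{lem}\label{lem:slope}
The solution $h_\omega$ depends smoothly on $\omega$, with differences measured in $\cW$, and $n'(\omega)\ne0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Since $L$ is invertible, the implicit function theorem gives a smooth curve of solutions $\tilde h\in h_\omega+\cW$ for nearby frequencies. They are close to $h_\omega$ uniformly, and in $C^1$ on compact subsets of $(0,\infty)$. For small $r$ the function $f=\tilde h$, and for large $r$ the function $f=\pi-\tilde h$, solves an equation $\ddot f=c(t)f$ with $c>0$. By the maximum principle $f$ is positive there, hence convex in $t$ and strictly monotone. So $\tilde h$ is increasing, and by uniqueness the curve is $\omega\mapsto h_\omega$.

Write $h=h_\omega$ and $v=\partial_\omega h_\omega\in\cW$. Then
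$$Lv=-\sin h,\qquad n'(\omega)=-2\pi\ip v{\sin h}.$$
Since $L$ is invertible and of index one, its form cannot be nonpositive on a two-dimensional subspace of $\cW$. The restriction of $v$ to any component of $\{v>0\}$ is a negative direction. So $\{v>0\}$ has at most one component.

\emph{Step 2: $v>0$ near $r=0$.} Let $w$ be a solution of $Lw=0$ that is positive and exponentially decaying at infinity. It has a zero, for otherwise $L\ge0$. If it had two zeros $z_1<z_2$, its restrictions to $(z_1,z_2)$ and $(z_2,\infty)$ would span a subspace on which the form vanishes. So $w$ has exactly one zero $z$. As $w\notin\cW$, it is negative and of order $r^{-m}$ near $0$.

Let $\varphi=p-m\sin h=(\eta-m)\sin h>0$. Then
$$L\varphi=\psi\sin h,\qquad\psi=2(y-\omega)-mU,\qquad\frac{d\psi}{dy}=2(1-m\omega)+2mX>0 .$$
By (\ref{aux}), $\varphi$ and $\dot\varphi$ are $O(r^{m+2})$ near $0$. So (\ref{wr}) gives
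$$\ip w{\psi\sin h}=0,\qquad\int_z^\infty w\psi\sin h\,r\,dr=-\dot w(z)\varphi(z)<0 .$$
As $\psi$ is increasing, the second relation shows that $\psi(z)<0$. The first gives
$$0<\ip w{(\psi-\psi(z))\sin h}=-\psi(z)\ip w{\sin h}.$$
Hence $\ip w{\sin h}>0$. By (\ref{wr}) again, $\dot wv-w\dot v\to\ip w{\sin h}$ as $r\to0$. Thus $v/w$ is strictly decreasing near $0$, with limit $0$ at $r=0$. Since $w<0$ there, $v>0$ there. With Step 1, $\{v>0\}=(0,r_0)$ for some $r_0\le\infty$.

\emph{Step 3.} Put $M=U+2\omega(\omega-y)$. Then $L(\sin h-\omega p)=M\sin h$ and $dM/dy=-2X<0$. An integration by parts gives $\ip{\sin h}p=2\int(1+\cos h)\,r\,dr$. Since $G(s)=\frac12\sin^2s-\omega(1+\cos s)$, it follows from (\ref{Eh}) that
$$\ip v{M\sin h}=-\ip{\sin h}{\sin h-\omega p}=-2\int_0^\infty G(h)\,r\,dr=0 .$$
If $n'(\omega)=0$, then $r_0<\infty$ and $\ip v{(M-M(r_0))\sin h}=0$. But this integrand is nonnegative, and positive on $(0,r_0)$. So $n'(\omega)\ne0$.
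\end{proof}

\noindent{\bf\textit{Proof of Theorem \ref{thm:LL}}}.
Part (1) was proved above.

(2) Let $e(\omega)=E(u_\omega)$. By (\ref{Eh}), $e(\omega)=\cH(u_\omega)-\omega N(u_\omega)$. Since $u_\omega$ is a critical point of $\cH-\omega N$, we get $e'=-n$.

Regard $A=r^2$ as an increasing function of $y$. The relation $P(\pi)=0$ says that $\int_{-1}^1(y-\omega)A\,dy=0$, that is,
$$\int_{-1}^1(y-\omega)\big(A(y)-A(\omega)\big)\,dy=2\omega A(\omega).$$
The integrand is nonnegative. For $\omega\le\frac14$, restricting it to $y\ge\frac12$ gives $A(\frac12)\le(1+8\omega)A(\omega)$. So $y$ passes from $\frac14$ to $\frac12$ in a $t$-interval of length at most $4\omega$, and $e(\omega)\ge\pi\int\dot y^2dt\ge\pi/(64\omega)$. Hence $n$ is unbounded near $\omega=0$. By Lemma \ref{lem:slope}, $n'<0$ everywhere and $n(0+)=\infty$.

The constant $\kappa=m\omega$ satisfies $\cV(\kappa)=0$, because $g(s)\tan^{2\omega}\frac s2$ is the derivative of $\frac12\sin^2s\,\tan^{2\omega}\frac s2$. By Theorem \ref{thm:1d} and part (1),
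$$4\pi m\le e(\omega)\le\cE(m\omega)=4\pi m+\frac{2\pi(1-m\omega)^2}{\omega}.$$
Thus $\int_\omega^{1/m}n=O((1-m\omega)^2)$, and so $n\to0$ as $\omega\to1/m$.

(3) Extend $e$ by the value $4\pi m$ on $[1/m,\infty)$. By (2), $e$ is $C^1$ and convex on $(0,\infty)$, and strictly convex on $(0,1/m)$. Let $u$ be a competitor and put $\Omega=\frac12\int(1-u_3^2)\,dx\big/N(u)>0$. Then $E(u)\ge e(\Omega)$. For $\Omega<1/m$ this is Theorem \ref{thm:2} for the potential with frequency $\Omega$, whose integral vanishes at $u$. For $\Omega\ge1/m$ it is (\ref{bog}) with $\kappa=1$. Since $e'(\omega)=-n(\omega)$, convexity gives
\begin{equation}\label{leg}
\cH(u)\ge e(\Omega)+\Omega\,n(\omega)\ge e(\omega)+\omega\,n(\omega)=\cH(u_\omega).
\end{equation}
If equality holds, then $\Omega=\omega$, and by Theorem \ref{thm:2} the map $u$ is a dilation of an element of $\mathcal O_\omega$. The mass constraint forces the dilation factor to be $1$.

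(4) We follow the scheme of Cazenave and Lions \cite{CL}. If the assertion fails, then for every sufficiently small $\varepsilon>0$ there are maps $u^j$ into $S^2$ with
$$\operatorname{dist}_{H^1}(u^j,\mathcal O_\omega)=\varepsilon,\qquad\cH(u^j)\to\cH(u_\omega),\qquad N(u^j)\to n(\omega).$$
By the symmetries we may assume $\|u^j-u_\omega\|_{H^1}\le2\varepsilon$. Along a subsequence, $w^j=u^j-u$ tends to $0$ weakly in $H^1$ and a.e., for some map $u$ into $S^2$ with $\|u-u_\omega\|_{H^1}\le2\varepsilon$, and $\frac12\|w^j\|_2^2\to a\le8\varepsilon^2$. The degree is integer valued and continuous in $H^1$, so $\deg u=m$ if $\varepsilon$ is small.

By (2), $N(u)=n(\omega)-a=n(\omega')$ for some $\omega'$, and $\omega'\to\omega$ as $\varepsilon\to0$. Part (3) at $\omega'$ and the second inequality in (\ref{leg}) give
$$\cH(u)\ge e(\omega')+\omega'n(\omega')\ge\cH(u_\omega)-\omega'a .$$
In terms of $z=u+e_3$ we have $N=\frac12\|z\|_2^2$ and $\cH=\frac12\|\nabla z\|_2^2+\frac12\|z\|_2^2-\frac18\|z\|_4^4$. The Brezis--Lieb lemma \cite{BL} and the Gagliardo--Nirenberg inequality $\|w^j\|_4^4\le C\varepsilon^2\|w^j\|_2^2$ yield
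$$\cH(u_\omega)\ge\cH(u)+\frac12\limsup_{j\to\infty}\|\nabla w^j\|_2^2+(1-C\varepsilon^2)\,a .$$
Since $\omega<1$, we have $\omega'<1-C\varepsilon^2$ for small $\varepsilon$. The last two inequalities for $\cH$ then force $a=0$ and $w^j\to0$ in $H^1$. So $u$ is a minimizer in (3) at distance $\varepsilon$ from $\mathcal O_\omega$, which is impossible. \qed

\end{document}
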